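\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}

\title{Graph Singular Values and Partial Isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sigma_1(G)\ge\cdots\ge\sigma_n(G)$ be the adjacency singular values of a graph $G$ on $n$ vertices. Nikiforov proved that
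\[
\sigma_1(G)+\cdots+\sigma_k(G)\le\tfrac12(1+\sqrt k)\,n
\]
and conjectured that the coefficient can be lowered for infinitely many $k$. We prove that it can be lowered exactly when $k$ is not a perfect square, and never by more than $2/\sqrt k$. For $k=n$, we show that the maximum graph energy is $\frac12n^{3/2}+\frac12n-O(n^{3/5+\varepsilon})$. We also prove that the maximum of $\sigma_k(G)$ is $n/(2\sqrt{k-1})-O_k(1)$ for every $k\ge13$. For all but eight values of $k$, we decide whether a symmetric sign matrix of rank $k$ can have all its nonzero singular values equal. The proofs extend the entrywise projection method of Sivashankar, Tang, and Wakhare to symmetric partial isometries.
\end{abstract}

\maketitle

\section{Introduction}

The singular values of a real symmetric matrix $M$ are the absolute values of its eigenvalues. We list them as $\sigma_1(M)\ge\sigma_2(M)\ge\cdots$ and write
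\[
\|M\|_{(k)}:=\sigma_1(M)+\cdots+\sigma_k(M)
\]
for the Ky Fan $k$-norm. For a graph $G$, these symbols refer to the adjacency matrix. If $G$ has $n$ vertices, then $\cE(G):=\|G\|_{(n)}$ is its energy~\cite{Gutman78}. We study the constants
\[
\xi_k:=\sup_{|V(G)|\ge k}\frac{\|G\|_{(k)}}{|V(G)|},
\qquad
c_k^*:=\sup_{|V(G)|\ge k}\frac{\sigma_k(G)}{|V(G)|}
\]
of Nikiforov~\cite{Nikiforov15}. Blowing up vertices shows that each supremum is also the limit of the corresponding maximum over graphs of order $n$.

Koolen and Moulton~\cite{KoolenMoulton01} proved that $\cE(G)\le\frac12(1+\sqrt n)n$. Equality requires a regular symmetric Hadamard matrix of order $n$, so it can hold only when $n$ is an even square~\cite{Haemers08}. For all large $n$, Nikiforov~\cite{Nikiforov07} found graphs with energy at least $\frac12n^{3/2}-n^{11/10}$. This gives the leading term of the maximum energy. The error, which comes from gaps between primes, hides the term of order $n$.

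Nikiforov~\cite{Nikiforov11} then asked for the maximum of every Ky Fan norm and proved that $\xi_k\le\frac12(1+\sqrt k)$. He showed that this is sharp when $k$ is a square, and he conjectured that it is strict for infinitely many $k$. See \cite[Section~4]{Nikiforov15} and the survey~\cite{Nikiforov16}. The case $k=2$ is tied to the maximum spread, and the theorem of Breen, Riasanovsky, Tait, and Urschel~\cite{BRTU22} gives $\xi_2=2/\sqrt3$. Lin~\cite{Lin26} reviews these results and studies the more general Ky Fan $p$-$k$ norms.

The problem of finding $c_k^*$ is the singular-value version of a question of Hong~\cite{Hong93}. It is posed in \cite[Problem~2.1]{Nikiforov15}, where Nikiforov proved, for $k\ge3$, that
\begin{equation}\label{eq:old-singular}
\frac1{2\sqrt{k-1}+2}<c_k^*\le\frac1{2\sqrt{k-1}}.
\end{equation}
A sign matrix is a matrix with entries $\pm1$. Let $\bS_r$ be the class of symmetric sign matrices of rank $r$, of any order, whose nonzero singular values are all equal. It contains the symmetric Hadamard matrices of order $r$. Nikiforov showed that the upper bound in \eqref{eq:old-singular} is sharp if $\bS_{k-1}\ne\varnothing$. He found members of $\bS_r$ when $r$ is a square times the order of a symmetric Hadamard matrix, and he proved that $\bS_r=\varnothing$ when $r$ is an odd nonsquare. He asked for which $r$ the class is nonempty, and whether $c_k^*>1/(2\sqrt{k+C})$ for an absolute constant $C$ \cite[Problems~2.16 and~2.28]{Nikiforov15}.

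We approach these problems through an idea of Sivashankar, Tang, and Wakhare~\cite{STW26}. They express a sum of eigenvalues as $\tr(AQ)$ for an orthogonal projection $Q$, and they eliminate the graph by bounding this trace in terms of the entrywise norm $\|Q\|_1:=\sum_{i,j}|q_{ij}|$. They then improve the resulting bound by combining a slack identity with an integrality obstruction. For singular values, the appropriate test matrices are the symmetric partial isometries
\[
\cU_k(n):=\{Q\in\R^{n\times n}:Q=Q^\top=Q^3,\ \rank(Q)=k\}.
\]
These have $k$ eigenvalues in $\{\pm1\}$, and their other eigenvalues are zero. With these test matrices, the method proves Nikiforov's conjecture and identifies all the values of $k$ for which it gives a strict inequality.

\subsection*{Theorem~\ref{thm:main}}
If $k$ is a perfect square, then $\xi_k=\frac12(1+\sqrt k)$. Otherwise,
\[
\frac{1+\sqrt k}2-\frac2{\sqrt k}\le\xi_k\le\frac{1+\sqrt k}2-\frac1{(4k)^{5k+4}}.
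\]

\medskip
The first assertion is Nikiforov's, and the two inequalities are new. The slack identity behind the upper bound also tells us what to construct: partial isometries whose entries all have the same absolute value. Projections of rank at least two cannot have this property, even in a limiting sense~\cite[Theorem~4.1]{STW26}. Once both signs of eigenvalue and real weights are allowed, such matrices exist in every rank $r\ge12$. This determines $c_k^*$, including cases in which $\bS_{k-1}$ is empty.

\subsection*{Theorem~\ref{thm:singular}}
For every $k\ge13$, we have $c_k^*=1/(2\sqrt{k-1})$. More precisely,
\[
\max_{|V(G)|=n}\sigma_k(G)=\frac n{2\sqrt{k-1}}-O_k(1).
\]

\medskip
A second construction has rational weights, and so produces sign matrices in $\bS_k$.

\subsection*{Theorem~\ref{thm:sign}}
Let $k\notin\{6,10,14,22,26,34,38,46\}$ be a positive integer. Then $\bS_k\ne\varnothing$ if and only if $k$ is even or a perfect square.

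\medskip
For $k=n$, the test matrices are symmetric and orthogonal. We construct nearly flat ones from Paley matrices of four different prime orders. It follows that both terms of the Koolen--Moulton bound are asymptotically correct for all $n$.

\subsection*{Theorem~\ref{thm:energy}}
For every $\varepsilon>0$,
\[
\max_{|V(G)|=n}\cE(G)=\frac{n^{3/2}}2+\frac n2-O_\varepsilon\bigl(n^{3/5+\varepsilon}\bigr).
\]

\section{From partial isometries to Ky Fan norms}\label{sec:reduction}

Throughout, $\1$ and $J$ denote the all-ones vector and matrix, and $\|\cdot\|_F$ is the Frobenius norm. Standard facts about singular values can be found in~\cite{HornJohnson13}.

\begin{theorem}\label{thm:main}
If $k$ is a perfect square, then $\xi_k=\frac12(1+\sqrt k)$. Otherwise,
\[
\frac{1+\sqrt k}2-\frac2{\sqrt k}\le\xi_k\le\frac{1+\sqrt k}2-\frac1{(4k)^{5k+4}}.
\]
\end{theorem}

We prove the upper bounds here and the lower bounds in Section~\ref{sec:lower}. For $Q\in\cU_k(n)$, put
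\[
\Delta(Q):=1+\sqrt k-\frac{\|Q\|_1+\1^\top Q\1}n.
\]
The numerator is the expression that defines the mixed projection constant in \cite[Section~6.2]{STW26}. The upper bounds reduce to the following statement.

\begin{theorem}\label{thm:isometry}
Every $Q\in\cU_k(n)$ satisfies $\Delta(Q)\ge0$. If $k$ is not a perfect square, then $\Delta(Q)\ge2(4k)^{-5k-4}$.
\end{theorem}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Every real symmetric matrix $A$ of order $n\ge k$ satisfies
\begin{equation}\label{eq:kyfan}
\|A\|_{(k)}=\max_{Q\in\cU_k(n)}\tr(AQ).
\end{equation}
Indeed, von Neumann's trace inequality gives $\tr(AQ)\le\|A\|_{(k)}$. Equality holds for $Q=\sum_{i\le k}\pm v_iv_i^\top$, where the $v_i$ are orthonormal eigenvectors for the $k$ eigenvalues of largest absolute value and the signs match those eigenvalues. If $A$ is an adjacency matrix, then
\[
\tr(AQ)\le\sum_{i,j}\max(q_{ij},0)
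=\frac{\|Q\|_1+\1^\top Q\1}2
=\frac{1+\sqrt k-\Delta(Q)}2\,n.
\]
Now apply Theorem~\ref{thm:isometry}.
\end{proof}

To prove Theorem~\ref{thm:isometry}, we need a slack identity and an arithmetic lemma.

\begin{lemma}\label{lem:slack}
Let $Q\in\cU_k(n)$, let $B$ be a symmetric sign matrix with $b_{ij}q_{ij}=|q_{ij}|$, and let $u:=\1/\sqrt n$. Then $\Delta(Q)=\Delta_1+\Delta_2$, where
\[
\Delta_1:=\frac{\sqrt k}2\left\|\frac Bn-\frac Q{\sqrt k}\right\|_F^2,
\qquad
\Delta_2:=1-u^\top Qu\ge\frac12\|Qu-u\|_2^2.
\]
\end{lemma}

\begin{proof}
The matrices $B/n$ and $Q/\sqrt k$ have Frobenius norm one, and $\tr(BQ)=\|Q\|_1$. Hence $\Delta_1=\sqrt k-\|Q\|_1/n$. The inequality for $\Delta_2$ follows from $\|Qu\|_2\le1$.
\end{proof}

The next proof multiplies a determinant by its algebraic conjugate, as in \cite[Appendix~B]{STW26}.

\begin{lemma}\label{lem:border}
Suppose that $k$ is not a perfect square, and let $B'$ be a nonsingular sign matrix of order $k$, not necessarily symmetric. Then the smallest singular value of
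\[
M:=\begin{pmatrix}B'&\1\\ \1^\top&\sqrt k\end{pmatrix}
\]
is at least $(2k)^{-2k-1}$.
\end{lemma}

\begin{proof}
Let $M^-$ be obtained from $M$ by replacing $\sqrt k$ with $-\sqrt k$. We have $\det M=a+b\sqrt k$ and $\det M^-=a-b\sqrt k$, where $a$ is an integer and $b=\det B'\ne0$. The product $a^2-kb^2$ is therefore a nonzero integer. Thus the $2k+2$ singular values of $M$ and $M^-$ have product at least one. Each is at most $\|M\|_F=\sqrt{k^2+3k}\le2k$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:isometry}]
Keep the notation of Lemma~\ref{lem:slack}, which shows that $\Delta:=\Delta(Q)\ge0$. Let $k$ be a nonsquare, so that $k\ge2$. We may assume that $\Delta\le1/(8k)$. Then $\|B/n-Q/\sqrt k\|_F^2\le2\Delta\le1/(4k)$, and Weyl's inequality gives
\[
\sigma_k(B/n)\ge\frac1{2\sqrt k}.
\]

Choose $i_1,\ldots,i_k,j_1,\ldots,j_k$ independently and uniformly from $\{1,\ldots,n\}$, and put $B':=(b_{i_sj_t})_{s,t=1}^k$. By the Cauchy--Binet formula, the sum of the squares of the $k\times k$ minors of $B$ is the $k$th elementary symmetric function of the numbers $\sigma_i(B)^2$. Hence
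\[
\E(\det B')^2\ge\frac{(k!)^2}{n^{2k}}\,\sigma_k(B)^{2k}\ge(k!)^2(4k)^{-k}.
\]
Since $|\det B'|\le k!$, the matrix $B'$ is nonsingular with probability at least $(4k)^{-k}$.

Border $B'$ as in Lemma~\ref{lem:border} to obtain $M$. We compare $M$ with a singular matrix. Let $e_1,\ldots,e_n$ be the standard basis, and put
\[
x_s:=\sqrt n\,k^{-1/4}e_{i_s},\qquad y_s:=\sqrt n\,k^{-1/4}e_{j_s}\quad(s\le k),
\qquad x_{k+1}=y_{k+1}:=k^{1/4}u.
\]
The matrix $\widetilde M:=(x_s^\top Qy_t)_{s,t=1}^{k+1}$ has rank at most $k$. Its main block has entries $nq_{i_sj_t}/\sqrt k$, its border has entries $(Q\1)_{i_s}$ and $(Q\1)_{j_t}$, and its corner is $\sqrt k\,u^\top Qu$. Therefore
\begin{align*}
\E\|M-\widetilde M\|_F^2
&=k^2\left\|\frac Bn-\frac Q{\sqrt k}\right\|_F^2+2k\|Qu-u\|_2^2+k\Delta_2^2\\
&\le2k^{3/2}\Delta_1+5k\Delta_2\le4k^2\Delta.
\end{align*}
Whenever $B'$ is nonsingular, Lemma~\ref{lem:border} gives $\|M-\widetilde M\|_F\ge(2k)^{-2k-1}$. It follows that
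\[
\Delta\ge(4k)^{-k}(2k)^{-4k-4}\ge2(4k)^{-5k-4}.
\qedhere
\]
\end{proof}

\section{Flat cores and tiles}\label{sec:tiles}

For nonsquare $k$, the two terms in Lemma~\ref{lem:slack} cannot both be small. We now develop tools for making the first term vanish in the limit.

\subsection{Weighted cores}

A \emph{weighted core} is a pair $(B,p)$, where $B$ is a symmetric sign matrix of order $m$ and $p\in\R^m$ has positive entries with sum one. Put
\[
D_p:=\operatorname{diag}(\sqrt{p_1},\ldots,\sqrt{p_m}),\qquad K_p:=D_pBD_p,
\]
so that $\tr K_p^2=1$. This is the setting of Basso~\cite{Basso19} and \cite[Section~5]{STW26}, except that we allow both signs on the diagonal of $B$.

\begin{definition}
The core $(B,p)$ is \emph{flat of rank $r$} if $\sqrt r\,K_p\in\cU_r(m)$.
\end{definition}

\begin{proposition}\label{prop:blowup}
Let $(B,p)$ be flat of rank $r$.
\begin{enumerate}
\item[(i)] We have $\xi_r\ge\frac12\sqrt r\,(1+p^\top Bp)$.
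\item[(ii)] If $Bp=0$, then for all large $n$ there is a graph $G_n$ on $n$ vertices with $\sigma_{r+1}(G_n)\ge n/(2\sqrt r)-O(1)$. The implied constant depends only on the core.
\item[(iii)] If $p$ is rational, then $\bS_r\ne\varnothing$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $C$ be symmetric of order $m$, and let $n_1,\ldots,n_m$ be positive integers with sum $n$. Replace each entry $c_{ij}$ by a constant $n_i\times n_j$ block. The resulting matrix has the same nonzero eigenvalues as $nD_qCD_q$, where $q_i=n_i/n$ \cite[Lemma~5.2]{STW26}. Taking $C=B$ and $q=p$ proves (iii).

For the other parts, take $C=(J+B)/2$ and $|n_i-np_i|\le1$. Setting the diagonal of the blowup to zero gives the adjacency matrix of a graph $G_n$, and moves each singular value by at most one. Since $D_q=D_p+O(1/n)$, we obtain
\[
\sigma_j(G_n)=n\,\sigma_j(F)+O(1)\quad(j\le m),
\qquad F:=\tfrac12(vv^\top+K_p),\quad v:=D_p\1.
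\]
By \eqref{eq:kyfan}, we have $\|F\|_{(r)}\ge\sqrt r\tr(FK_p)=\frac12\sqrt r\,(p^\top Bp+1)$, which proves (i). If $Bp=0$, then $K_pv=0$. The nonzero singular values of $F$ are then $1/2$ and $r$ copies of $1/(2\sqrt r)$, which proves (ii).
\end{proof}

\subsection{Gluing tiles}

We assemble flat cores from pieces on a square $[0,L)^2$. All subsets of $[0,L)$ below are finite unions of half-open intervals, and $|X|$ is the length of $X$. For disjoint $X$ and $Y$, write
\[
[X,Y]:=(X\times Y)\cup(Y\times X).
\]
A \emph{step kernel} is a symmetric function $W$ on $[0,L)^2$ that takes a constant value $W(i,j)$ on each $I_i\times I_j$, for some finite partition $(I_i)$ of $[0,L)$. Its nonzero eigenvalues, as an integral operator, are those of
\[
\widehat W:=\Bigl(W(i,j)\sqrt{|I_i||I_j|}\Bigr)_{i,j}.
\]

\begin{definition}
Let $\lambda>0$. A \emph{$\lambda$-tile} is a step kernel with values in $\{0,\pm1\}$ whose nonzero eigenvalues lie in $\{\pm\lambda\}$. A \emph{$\lambda$-tiling} of a region is a finite family of $\lambda$-tiles whose supports partition that region. It is \emph{rational} if all the intervals involved have rational endpoints.
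\end{definition}

The indicator of $X^2$ is a $\lambda$-tile if $|X|=\lambda$. The indicator of $[X,Y]$ is a $\lambda$-tile if $|X||Y|=\lambda^2$, and we call it a \emph{rectangle}. To combine tiles, we attach mutually orthogonal sign vectors to them. This device goes back to Kharaghani~\cite{Kharaghani85}, and Nikiforov~\cite{Nikiforov15} used it for square ranks.

\begin{lemma}\label{lem:glue}
Let $W_0,\ldots,W_t$ be a $\lambda$-tiling of $[0,L)^2$, where $L^2=r\lambda^2$ and $W_0$ may be zero. Then there is a flat core $(B,p)$ of rank $r$ with
\[
p^\top Bp=\frac1{L^2}\iint W_0.
\]
If $W_0=0$, then $Bp=0$. If the tiling is rational, then so is $p$.
\end{lemma}

\begin{proof}
Take a common partition $(I_i)$ into nonempty sets. Index the core by pairs $(i,\epsilon)$ with $\epsilon\in\{\pm1\}^t$, use the convention $\epsilon_0=1$, and define
\[
p_{(i,\epsilon)}:=\frac{|I_i|}{2^tL},
\qquad
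B_{(i,\epsilon),(j,\eta)}:=\sum_{l=0}^t\epsilon_l\eta_lW_l(i,j).
\]
Exactly one summand is nonzero, so $B$ is a symmetric sign matrix. The vectors $v_l:=2^{-t/2}(\epsilon_l)_\epsilon$, for $0\le l\le t$, are orthonormal, and
\[
K_p=\frac1L\sum_{l=0}^t\widehat W_l\otimes v_lv_l^\top.
\]
Thus every nonzero eigenvalue of $K_p$ is $\pm\lambda/L=\pm1/\sqrt r$. There are $r$ of them because $\tr K_p^2=1$. Finally, summing over $\eta$ removes the terms with $l\ge1$, so $(Bp)_{(i,\epsilon)}=L^{-1}\sum_jW_0(i,j)|I_j|$. This gives the remaining claims.
\end{proof}

\subsection{A tile with adjustable size}

Rectangles do not meet the diagonal, and a square tile covers a fixed length of it. These two tiles therefore produce only square ranks. We need a tile whose length along the diagonal can vary while its eigenvalues stay fixed. Put
\[
(\rho_1,\rho_2,\rho_3,\rho_4):=\bigl(1,\sqrt2,\tfrac32,2\bigr).
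\]

\begin{lemma}\label{lem:hinge}
Let $h\in\{1,2,3,4\}$ and $0<w\le\rho_h\lambda$. Let $S_+,S_-,Z$ be disjoint sets with
\[
|S_+|=|S_-|=w,\qquad|Z|=\frac{h\lambda^2-w^2}{2w}.
\]
Then there is a $\lambda$-tile with support $S_+^2\cup S_-^2\cup[S_+\cup S_-,Z]$.
\end{lemma}

\begin{proof}
Define a symmetric sign matrix $H$ of order $h$ by taking $H=(1)$ for $h=1$, $H=\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ for $h=2$, and $H=J-2I$ for $h\in\{3,4\}$. Then $H^2=hI$ for $h\ne3$, while $H^2=4I-J$ for $h=3$. With $C:=(w/h)H$, we get
\[
\lambda^2I-C^2=\alpha I+\beta J,
\]
where $\alpha=\lambda^2-w^2/\rho_h^2\ge0$, and $\beta$ equals $w^2/9$ for $h=3$ and zero otherwise. Comparing diagonal entries gives $\alpha+\beta=\lambda^2-w^2/h$. We can therefore partition $Z$ into sets $Z_f$, indexed by $f\in\{\pm1\}^h$, with
\[
|Z_f|=\frac h{2w}\,2^{-h}\alpha\quad(f\ne\1),
\qquad
|Z_{\1}|=\frac h{2w}\bigl(2^{-h}\alpha+\beta\bigr).
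\]

Split $S_\pm$ into $h$ equal parts $S_{\pm,i}$. Let $W$ equal $\pm H_{ij}$ on $S_{\pm,i}\times S_{\pm,j}$, equal $f_i$ on $[S_{+,i}\cup S_{-,i},Z_f]$, and vanish elsewhere. Apart from zero rows and columns,
\[
\widehat W=\begin{pmatrix}C&0&X\\0&-C&X\\X^\top&X^\top&0\end{pmatrix},
\qquad X_{if}:=f_i\sqrt{\frac wh|Z_f|}.
\]
Passing to the normalized sum and difference of the first two blocks turns this matrix into
\[
\begin{pmatrix}0&R\\R^\top&0\end{pmatrix},
\qquad R:=\begin{pmatrix}C&\sqrt2X\end{pmatrix}.
\]
Since $\sum_fff^\top=2^hI$, we have $2XX^\top=\alpha I+\beta J$. Hence $RR^\top=\lambda^2I$, and the nonzero eigenvalues of $W$ are $\pm\lambda$.
\end{proof}

This tile leaves $[S_+,S_-]$ uncovered. Four rectangles, arranged cyclically, fill the hole.

\begin{lemma}\label{lem:collar}
Let $h\in\{1,2,3,4\}$. Let $S$ have length $s>0$, and split it into four equal parts $S_0,\ldots,S_3$. Let $Y$ be disjoint from $S$, and let each of $T_0,\ldots,T_3$ have length $\tau\ge0$ and be disjoint from $S\cup Y$. Suppose that the region
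\[
\mathcal R:=S^2\cup[S,Y]\cup\bigcup_{i=0}^3[S_i,T_i]
\]
has area $a\lambda^2$ for an even integer $a$, and that
\begin{equation}\label{eq:collar}
a\ge8+2h,\qquad s\le2\rho_h\lambda,\qquad s(s+4\tau)\le16\lambda^2.
\end{equation}
Then $\mathcal R$ has a $\lambda$-tiling. If $\lambda^2$ and all the given endpoints are rational, then the tiling can be taken to be rational.
\end{lemma}

\begin{proof}
Put $S_+:=S_0\cup S_2$ and $S_-:=S_1\cup S_3$, and define
\[
z:=\frac{h\lambda^2}s-\frac s4,
\qquad
y:=\frac{4\lambda^2}s-\frac s4-\tau.
\]
Both numbers are nonnegative, by \eqref{eq:collar} and $\rho_h^2\le h$. The area of $\mathcal R$ is $s^2+2s|Y|+2s\tau$, so
\[
s\bigl(|Y|-z-y\bigr)=\Bigl(\frac a2-h-4\Bigr)\lambda^2.
\]
Hence $Y$ has a partition $Z\cup Y_1\cup Y_2$ in which $|Z|=z$, $|Y_1|=y$, and $s|Y_2|$ is a nonnegative integer multiple of $\lambda^2$.

Lemma~\ref{lem:hinge}, with $w=s/2$, covers $S_+^2\cup S_-^2\cup[S,Z]$. With indices modulo four, each region
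\[
[S_i,\;S_{i+1}\cup T_i\cup Y_1]
\]
supports a rectangle, because $\frac s4(\frac s4+\tau+y)=\lambda^2$. These four regions partition the union of $[S_+,S_-]$, $[S,Y_1]$, and the regions $[S_i,T_i]$. What remains is $[S,Y_2]$, which we split into rectangles by cutting $Y_2$ into pieces of length $\lambda^2/s$. All lengths used here and in Lemma~\ref{lem:hinge} are rational when the data are.
\end{proof}

\section{Lower bounds from tilings}\label{sec:lower}

\subsection{Real weights}

\begin{theorem}\label{thm:singular}
For every $k\ge13$, we have $c_k^*=1/(2\sqrt{k-1})$. More precisely,
\[
\max_{|V(G)|=n}\sigma_k(G)=\frac n{2\sqrt{k-1}}-O_k(1).
\]
\end{theorem}

Both this theorem and the lower bounds in Theorem~\ref{thm:main} come from one family of tilings.

\begin{proposition}\label{prop:tiling}
Suppose that $r\ge13$ or that $r$ is a perfect square. Then $[0,\sqrt r)^2$ has a $1$-tiling in which one tile has integral $m\ge\sqrt r-4$. If $r$ is a square, then we can take $m=\sqrt r$.
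\end{proposition}

\begin{proof}
For a positive integer $m$, the indicator of the union of the $m$ diagonal unit squares in $[0,m)^2$ is a $1$-tile with integral $m$. The rest of $[0,m)^2$ is tiled by $\binom m2$ rectangles. This settles the square case.

For nonsquare $r$, we cover the remainder of $[0,\sqrt r)^2$ using Lemma~\ref{lem:collar}, with $Y=[0,m)$, $S=[m,\sqrt r)$, and $\tau=0$. We need
\begin{equation}\label{eq:choice}
m\equiv r\pmod2,\qquad r-m^2\ge8+2h,\qquad\sqrt r-m\le2\rho_h.
\end{equation}
Since $2\rho_h\le4$, these conditions imply both $m\ge\sqrt r-4$ and the last condition in \eqref{eq:collar}.

For $r=13,14,15,18$, take $(m,h)=(1,2),(2,1),(1,3),(2,2)$, respectively. For $r=17,19,21,23$, take $(m,h)=(1,4)$. For $r=20,22,24$, take $(m,h)=(2,4)$. Each choice satisfies \eqref{eq:choice}. For $r>25$, take $h=4$, and let $m$ be the integer in $[\sqrt r-4,\sqrt r-2)$ with the same parity as $r$. Then $r-m^2>4\sqrt r-4>16$, so \eqref{eq:choice} holds again.
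\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:singular}]
The upper bound is \cite[Theorem~2.6]{Nikiforov15}, and we recall its proof. If $G$ has average degree $d$, then $\sigma_1(G)\ge d$ and $\sum_i\sigma_i(G)^2=nd$. Hence
\[
(k-1)\sigma_k(G)^2\le nd-d^2\le n^2/4.
\]

For the lower bound, put $r=k-1$. If $r\ge13$, Proposition~\ref{prop:tiling} gives a $1$-tiling of $[0,\sqrt r)^2$. If $r=12$, Paley's symmetric Hadamard matrix of order $12$, placed on twelve equal intervals, is a single $1$-tile covering this square. Adjoin the zero tile as $W_0$. Lemma~\ref{lem:glue} gives a flat core of rank $r$ with $Bp=0$, and Proposition~\ref{prop:blowup}(ii) completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
If $k\ge13$ or $k$ is a square, apply Proposition~\ref{prop:tiling} with $r=k$, and take the tile with integral $m$ as $W_0$. Lemma~\ref{lem:glue} and Proposition~\ref{prop:blowup}(i) give
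\[
\xi_k\ge\frac12\Bigl(\sqrt k+\frac m{\sqrt k}\Bigr),
\]
which implies the claim. For the remaining $k\le12$, monotonicity and the square case give $\xi_k\ge\frac12(1+\lfloor\sqrt k\rfloor)>\frac12\sqrt k$. This suffices because $2/\sqrt k>1/2$.
\end{proof}

\subsection{Rational weights}

For nonsquare $r$, the tilings above mix the incommensurable lengths $1$ and $\sqrt r$. For odd nonsquare $r$, irrational weights are unavoidable because $\bS_r$ is empty. For even $r$, a different arrangement of the same tiles avoids them, as we show in Appendix~\ref{app:rational}.

\begin{theorem}\label{thm:sign}
Let $k\notin\{6,10,14,22,26,34,38,46\}$ be a positive integer. Then $\bS_k\ne\varnothing$ if and only if $k$ is even or a perfect square.
\end{theorem}

\section{Graphs with large energy}\label{sec:energy}

\begin{theorem}\label{thm:energy}
For every $\varepsilon>0$,
\[
\max_{|V(G)|=n}\cE(G)=\frac{n^{3/2}}2+\frac n2-O_\varepsilon\bigl(n^{3/5+\varepsilon}\bigr).
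\]
\end{theorem}

Here the rank must equal the order, so we cannot afford the extra indices introduced by Lemma~\ref{lem:glue}. We use only two sign vectors and let the pieces overlap slightly. Define
\[
\delta(n):=\min\bigl\|Q-B/\sqrt n\bigr\|_F,
\]
where $Q$ ranges over $\cU_n(n)$ and $B$ over symmetric sign matrices of order $n$.

\begin{lemma}\label{lem:paley}
Every odd prime $p$ satisfies $\delta(p)\le2$.
\end{lemma}

\begin{proof}
Let $\chi$ be the quadratic character modulo $p$. The Paley matrix $C:=(\chi(i+j))_{i,j}$ is symmetric, with $CJ=0$ and $C^2=pI-J$. Hence $Q:=C/\sqrt p+J/p$ is symmetric and orthogonal. Replace the $p$ zeros of $C$ by ones to obtain $B$. Both $J/p$ and $(B-C)/\sqrt p$ have Frobenius norm one.
\end{proof}

The next construction is in the spirit of Craigen's weaving of matrices~\cite{Craigen93}. It combines two different orders, and the overlap has area only quadratic in their difference.

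\begin{lemma}\label{lem:weave}
If $a,b$ are positive integers and $n=2(a+b)$, then
\[
\delta(n)\le2\max\{\delta(a),\delta(b)\}+\frac{4|a-b|}{\sqrt n}.
\]
\end{lemma}

\begin{proof}
Assume that $a\ge b$. Partition a set of size $a+b$ into $X,Y,Z$, of sizes $b,b,a-b$, and put $f_\pm:=(1,\pm1)^\top/\sqrt2$. Then $\R^n=\R^{a+b}\otimes\R^2$ is the orthogonal sum of
\[
V_1=\R^{X\cup Z}\otimes f_+,\quad
V_2=\R^{Y\cup Z}\otimes f_-,\quad
V_3=\R^X\otimes f_-,\quad
V_4=\R^Y\otimes f_+.
\]
Give these spaces their natural bases $e_i\otimes f_\pm$. For symmetric $P$ and $P'$ of orders $a$ and $b$, let $\Psi(P,P')$ act as $P$ on each of $V_1$ and $V_2$, and as $\left(\begin{smallmatrix}0&P'\\P'&0\end{smallmatrix}\right)$ on $V_3\oplus V_4$. The map $\Psi$ is linear, it sends pairs of symmetric orthogonal matrices to symmetric orthogonal matrices, and
\begin{equation}\label{eq:psi}
\|\Psi(P,P')\|_F^2=2\|P\|_F^2+2\|P'\|_F^2.
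\end{equation}

Let $(Q,B)$ and $(Q',B')$ attain $\delta(a)$ and $\delta(b)$. The sets $(X\cup Z)^2$, $(Y\cup Z)^2$, $X\times Y$, and $Y\times X$ cover each pair in $Z^2$ twice and every other pair once. In the standard basis, $2\Psi(B,B')$ therefore has entries $\pm1$, except for $4(a-b)^2$ entries in $\{0,\pm2\}$. So some symmetric sign matrix $B''$ satisfies
\[
\|2\Psi(B,B')-B''\|_F\le2(a-b).
\]
Moreover,
\[
\left\|\frac B{\sqrt a}-\frac{2B}{\sqrt n}\right\|_F
=\frac{\sqrt a\,|n-4a|}{\sqrt n\,(\sqrt n+2\sqrt a)}\le\frac{a-b}{\sqrt n},
\]
and the same bound holds for $\|B'/\sqrt b-2B'/\sqrt n\|_F$. The lemma follows from \eqref{eq:psi} and the triangle inequality, applied to
\[
\Psi(Q,Q')-\frac{B''}{\sqrt n}
=\Psi\Bigl(Q-\frac{2B}{\sqrt n},\,Q'-\frac{2B'}{\sqrt n}\Bigr)
+\frac{2\Psi(B,B')-B''}{\sqrt n}.
\qedhere
\]
\end{proof}

We also use a theorem of Matom\"aki, Maynard, and Shao.

\begin{theorem}[\cite{MMS17}]\label{thm:primes}
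Let $\theta>11/20$. Every sufficiently large odd integer $m$ is a sum of three primes, each within $m^\theta$ of $m/3$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
The upper bound is that of Koolen and Moulton. For the lower bound, we may assume that $n$ is a large multiple of $8$. Indeed, isolated vertices do not change the energy, and changing $n$ by at most $7$ changes the main terms by $O(\sqrt n)$.

Fix $11/20<\theta<1$. Theorem~\ref{thm:primes}, applied to an odd integer nearest to $3n/16$, gives an odd prime $p_4=n/16+O(n^\theta)$. Applying it again to $n/4-p_4$ gives
\[
n=4(p_1+p_2+p_3+p_4),\qquad p_i=n/16+O(n^\theta).
\]
Put $a:=2(p_1+p_2)$ and $b:=2(p_3+p_4)$. By Lemmas~\ref{lem:paley} and~\ref{lem:weave}, both $\delta(a)$ and $\delta(b)$ are $O(n^{\theta-1/2})$. Since $n=2(a+b)$, another application of Lemma~\ref{lem:weave} gives $\delta(n)=O(n^{\theta-1/2})$.

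Let $(Q_0,B)$ attain $\delta(n)$. The span of $\1$ and $Q_0\1$ is invariant under $Q_0$ and has dimension at most two. Let $Q$ be the identity on this span and agree with $Q_0$ on its orthogonal complement. Then $Q\in\cU_n(n)$, $Q\1=\1$, and
\[
\eta:=\bigl\|Q-B/\sqrt n\bigr\|_F\le\delta(n)+2\sqrt2=O(n^{\theta-1/2}).
\]
Expanding $\eta^2$ gives $\tr(BQ)=n^{3/2}-\frac12\eta^2\sqrt n$. The diagonal of $Q$ has Euclidean norm at most $1+\eta$, so $\sum_i|q_{ii}|\le(1+\eta)\sqrt n$.

Let $G$ join distinct $i$ and $j$ when $b_{ij}=1$. Its adjacency matrix is $(J+B)/2$ with the diagonal set to zero. By \eqref{eq:kyfan},
\[
\cE(G)\ge\frac{\tr(BQ)+\1^\top Q\1}2-\sum_i|q_{ii}|
\ge\frac{n^{3/2}}2+\frac n2-O\bigl(n^{2\theta-1/2}\bigr).
\]
Finally, $2\theta-1/2$ can be taken arbitrarily close to $3/5$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Small ranks}

Nikiforov's constructions give $c_{r+1}^*=1/(2\sqrt r)$ for $r\in\{1,2,4,8,9,12\}$. For each $3\le k\le12$, one of these values satisfies $k-1\le r\le k+2$. Since $c_k^*$ is nonincreasing, these cases and Theorem~\ref{thm:singular} give
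\[
c_k^*\ge\frac1{2\sqrt{k+2}}\qquad(k\ge3).
\]
Thus \cite[Problem~2.28]{Nikiforov15} has a positive answer, with any $C>2$. We have not determined $c_k^*$ for $k\in\{4,6,7,8,11,12\}$. We have also not decided the eight cases omitted from Theorem~\ref{thm:sign}. The first of them is \cite[Question~2.20]{Nikiforov15}.

\subsection{The size of the Ky Fan gap}

For nonsquare $k$, Theorem~\ref{thm:main} places $\frac12(1+\sqrt k)-\xi_k$ between $k^{-O(k)}$ and $2/\sqrt k$. We made no attempt to optimize either estimate. In particular, we do not know whether the gap is at least a fixed negative power of $k$.

\subsection{The error term for energy}

The exponent $3/5$ in Theorem~\ref{thm:energy} cannot be lowered below $1/2$. To see this, let $n\ge3$ be odd. For a symmetric sign matrix $B$ of order $n$, every entry of $B^2$ is odd, so $\|B^2/n-I\|_F^2\ge2/3$. If $(Q,B)$ attains $\delta(n)$, then $\|B^2/n-I\|_F\le2\delta(n)+\delta(n)^2$. Hence $\delta(n)\ge1/3$. Lemma~\ref{lem:slack} gives $\Delta(Q)\ge\delta(n)^2/(2\sqrt n)$ for every $Q\in\cU_n(n)$, and so every graph of order $n$ satisfies
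\[
\cE(G)\le\frac{n^{3/2}}2+\frac n2-\frac{\sqrt n}{36}.
\]
We do not know whether an error of $O(\sqrt n)$ is attainable for all $n$.

\appendix

\section{Rational tilings}\label{app:rational}

This appendix proves Theorem~\ref{thm:sign}. We divide $[0,k)$ into intervals and use an oriented graph to decide which interval is responsible for each off-diagonal block.

\begin{lemma}\label{lem:balanced}
Partition $[0,k)$ into intervals of even integer lengths, and take an oriented graph with these intervals as vertices. Let $h\in\{1,2,3,4\}$. For an interval $S$, write $s$ for its length and $t$ for the total length of the other intervals not adjacent to it. Suppose that, for every $S$, the out-neighbors and in-neighbors of $S$ have the same total length, and
\[
s\ge8+2h,\qquad s^2\le4\rho_h^2k,\qquad s(s+2t)\le16k.
\]
Then $\bS_k\ne\varnothing$.
\end{lemma}

\begin{proof}
Split each interval $S$ into quarters $S_0,\ldots,S_3$. Assign $S^2$ to $S$, and assign $[S,S']$ to $S$ whenever $S\to S'$. If $S$ and $S'$ are nonadjacent and $S$ lies to the left of $S'$, assign $[S_i,S'_j]$ to $S$ when $i+j$ is even and to $S'$ when $i+j$ is odd. This partitions $[0,k)^2$.

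The region assigned to $S$ has the form in Lemma~\ref{lem:collar}, where $Y$ is the union of the out-neighbors of $S$ and $\tau=t/2$. The balance condition gives $s+2|Y|+t=k$, so this region has area $sk$. Apply that lemma with $\lambda^2=k$ and $a=s$. We obtain a rational $\sqrt k$-tiling of $[0,k)^2$. Lemma~\ref{lem:glue} and Proposition~\ref{prop:blowup}(iii) now give $\bS_k\ne\varnothing$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
Necessity is due to Nikiforov~\cite[Proposition~2.18]{Nikiforov15}. A matrix of order $n$ in $\bS_k$ has $k$ eigenvalues $\pm n/\sqrt k$. If $k$ is odd, its trace is a nonzero integer multiple of $n/\sqrt k$, so $\sqrt k$ is rational.

For sufficiency, suppose that $k=xa+2b$, where $x\ge2$ and $a,b\in\{10,12,14,16,18\}$. Take intervals $A_0,\ldots,A_{x-1}$ of length $a$ and intervals $E,E'$ of length $b$. With subscripts modulo $x$, draw the arcs
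\begin{align*}
&A_i\to A_{i+j}&&(0\le i<x,\ 1\le j<x/2),\\
&E\to A_i\to E'&&(0\le i<\lfloor x/2\rfloor),\\
&E'\to A_i\to E&&(\lfloor x/2\rfloor\le i<2\lfloor x/2\rfloor).
\end{align*}
The balance condition holds at every vertex. If $x$ is even, the nonadjacent pairs are $\{E,E'\}$ and the pairs $\{A_i,A_{i+x/2}\}$. If $x$ is odd, they are the three pairs within $\{A_{x-1},E,E'\}$. Thus $t\le2b$ at each $A_i$, and $t\le a+b$ at $E$ and $E'$. Lemma~\ref{lem:balanced} applies with $h=1$ provided that
\[
U:=\max\{a,b\}^2\le4k,
\qquad
V:=\max\{a(a+4b),\,b(2a+3b)\}\le16k.
\]
Table~\ref{tab:parameters} verifies these inequalities in seven cases. They remain true when $x$ increases.

\begin{table}[ht]
\centering
\begin{tabular}{cccccccc}
\hline
$a$&$b$&$x$&$k$&$U$&$4k$&$V$&$16k$\\
\hline
10&10&2&40&100&160&500&640\\
10&12&2&44&144&176&672&704\\
10&14&3&58&196&232&868&928\\
10&16&4&72&256&288&1088&1152\\
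10&18&5&86&324&344&1332&1376\\
14&10&3&62&196&248&756&992\\
14&12&3&66&196&264&868&1056\\
\hline
\end{tabular}
\medskip
\caption{Parameters for rational tilings. The first five rows begin one progression in each even residue class modulo $10$.}
\label{tab:parameters}
\end{table}

For $k=30$ and $k=42$, apply Lemma~\ref{lem:balanced} to three equal intervals forming a directed triangle, with $h=1$ and $h=2$, respectively. Apart from the eight excluded values, the even integers not yet covered are
\[
2,4,8,16,18,32,36\qquad\text{and}\qquad12,20,24,28,48,52,56,76.
\]
By \cite[Proposition~2.25]{Nikiforov15}, the class $\bS_k$ is nonempty when $k$ equals $m^2$, $2m^2$, $2m^2(q+1)$, or $4m^2(q+1)$, where $m$ is a positive integer and $q\equiv1\pmod4$ is a prime power. The first two forms cover the first list and all squares. The last two, with $q\in\{5,9,13,25,37\}$, cover the second list.
\end{proof}

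\begin{thebibliography}{BRTU22}

\bibitem[Bas19]{Basso19}
G.~Basso, \emph{Computation of maximal projection constants}, J. Funct. Anal. \textbf{277} (2019), 3560--3585.

\bibitem[BRTU22]{BRTU22}
J.~Breen, A.~W.~N. Riasanovsky, M.~Tait, and J.~Urschel, \emph{Maximum spread of graphs and bipartite graphs}, Commun. Amer. Math. Soc. \textbf{2} (2022), 417--480.

\bibitem[Cra93]{Craigen93}
R.~Craigen, \emph{The craft of weaving matrices}, Congr. Numer. \textbf{92} (1993), 9--28.

\bibitem[Gut78]{Gutman78}
I.~Gutman, \emph{The energy of a graph}, Ber. Math.-Statist. Sekt. Forschungszentrum Graz \textbf{103} (1978), 1--22.

\bibitem[Hae08]{Haemers08}
W.~H. Haemers, \emph{Strongly regular graphs with maximal energy}, Linear Algebra Appl. \textbf{429} (2008), 2719--2723.

\bibitem[HJ13]{HornJohnson13}
R.~A. Horn and C.~R. Johnson, \emph{Matrix analysis}, second ed., Cambridge University Press, 2013.

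\bibitem[Hon93]{Hong93}
Y.~Hong, \emph{Bounds of eigenvalues of graphs}, Discrete Math. \textbf{123} (1993), 65--74.

\bibitem[Kha85]{Kharaghani85}
H.~Kharaghani, \emph{New class of weighing matrices}, Ars Combin. \textbf{19} (1985), 69--72.

\bibitem[KM01]{KoolenMoulton01}
J.~H. Koolen and V.~Moulton, \emph{Maximal energy graphs}, Adv. in Appl. Math. \textbf{26} (2001), 47--52.

\bibitem[Lin26]{Lin26}
Z.~Lin, \emph{Extremal Ky Fan $p$-$k$ norms of graphs}, arXiv:2611.26648, 2026.

\bibitem[MMS17]{MMS17}
K.~Matom\"aki, J.~Maynard, and X.~Shao, \emph{Vinogradov's theorem with almost equal summands}, Proc. Lond. Math. Soc. (3) \textbf{115} (2017), 323--347.

\bibitem[Nik07]{Nikiforov07}
V.~Nikiforov, \emph{Graphs and matrices with maximal energy}, J. Math. Anal. Appl. \textbf{327} (2007), 735--738.

\bibitem[Nik11]{Nikiforov11}
V.~Nikiforov, \emph{On the sum of $k$ largest singular values of graphs and matrices}, Linear Algebra Appl. \textbf{435} (2011), 2394--2401.

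\bibitem[Nik15]{Nikiforov15}
V.~Nikiforov, \emph{Extrema of graph eigenvalues}, Linear Algebra Appl. \textbf{482} (2015), 158--190. Numbering as in arXiv:1502.00359.

\bibitem[Nik16]{Nikiforov16}
V.~Nikiforov, \emph{Beyond graph energy: norms of graphs and matrices}, Linear Algebra Appl. \textbf{506} (2016), 82--138.

\bibitem[STW26]{STW26}
V.~Sivashankar, Q.~Tang, and T.~Wakhare, \emph{Graph eigenvalues and projection constants}, arXiv:2608.02429, 2026.

\end{thebibliography}

\end{document}
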